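\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{}[theorem]
\newtheorem*{main}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{notation*}{Notation}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\LG}{\mathcal L_G(S)}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\GF}{\mathrm{GF}}

\begin{document}

\title{The Global Structure Theorem: odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $G$ a finite $\mathcal K_p$-group with a non-abelian large $p$-subgroup $Q$. We treat all the cases of the Local Structure Theorem in which $Y_L\not\le Q$. We show that $Q$ is semi-extraspecial and, unless $|Z(Q)|=3$, that the $p$-local overgroups of a Sylow $p$-subgroup generate the normalizer of a simple group of Lie type or of a group generated by a weak BN-pair. With the known result for abelian $Q$, this proves the Global Structure Theorem for every prime $p\ge5$.
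\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $G$ a finite group and $S$ a Sylow $p$-subgroup of $G$. A group $X$ has \emph{characteristic $p$} if $C_X(O_p(X))\le O_p(X)$, and $G$ is a \emph{$\mathcal K_p$-group} if the simple sections of its $p$-local subgroups are known simple groups. A $p$-subgroup $Q$ of $G$ is \emph{large} if
\begin{enumerate}
\item $C_G(Q)\le Q$; and
\item $N_G(U)\le N_G(Q)$ whenever $1\ne U\le Z(Q)$.
\end{enumerate}
As is customary we take $Q\le S$ and $Q=O_p(N_G(Q))$. Put
$$\LG=\{L\le G\mid S\le L,\ O_p(L)\ne1\}.$$
For $L\in\LG$, let $Y_L$ be the largest elementary abelian normal $p$-subgroup of $L$ with $O_p(L/C_L(Y_L))=1$.

The programme of Meierfrankenfeld, Stellmacher and Stroth seeks to determine the $\mathcal K_p$-groups with a large $p$-subgroup. Their Local Structure Theorem \cite{MSS} describes the action of a single $L\in\LG$ on $Y_L$. After that the problem divides in two, according to whether or not some $Y_L$ lies outside $Q$. When one does, the goal is to identify $\gen{\LG}$. This is the Global Structure Theorem, formerly called the $H$-Structure Theorem. Its form for odd $p$ is announced in \cite{PS2}: apart from some particular groups, one should obtain a group of Lie type in characteristic $p$ of rank at least three, or a weak BN-pair.

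Several cases are known. Parker and Stroth \cite{PS1} settled the unambiguous wreath product case. Meierfrankenfeld and Stroth \cite{MS} treated a configuration leading to $\mathrm{Aut}(\mathrm G_2(3))$, which was revisited by Henke and Salati \cite{HS}. The closest work is that of Meierfrankenfeld, Parker and Stroth \cite{MPS}, who set up a reduction framework for the theorem and proved it when $Q$ is abelian. For non-abelian $Q$, the case which accounts for almost all the families of Lie type, we know of no proof in the literature. Here we give one for all $p\ge5$, and for $p=3$ when $|Z(Q)|>3$.

A $p$-group $Q$ is \emph{semi-extraspecial} if $Z(Q)=Q'=\Phi(Q)$ and $[x,Q]=Z(Q)$ for all $x\in Q\setminus Z(Q)$.

\begin{main}
Let $p$ be an odd prime, $G$ a finite $\mathcal K_p$-group, $S$ a Sylow $p$-subgroup of $G$ and $Q\le S$ a non-abelian large $p$-subgroup with $Q=O_p(N_G(Q))$. Assume that $Y_L\not\le Q$ for some $L\in\LG$. Then $Q$ is semi-extraspecial. If $q=|Z(Q)|>3$, then there is a subgroup $H\ge Q$ with
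$$N_G(H)=\gen{\LG}\quad\text{and}\quad C_G(H)=1$$
such that one of the following holds.
\begin{enumerate}
\item $H$ is a simple group of Lie type over $\GF(q)$ of rank at least $3$, $Z(Q)$ is a long root subgroup of $H$ and $Q=O_p(N_H(Z(Q)))$.
\item $H$ is generated by a weak BN-pair of type $\PSp_4(q)$, $\PSU_4(q)$ or $\PSU_5(q)$.
\end{enumerate}
\end{main}

Every simple group named in (i) or (ii) is an example. The restriction $q>3$ in the second assertion is necessary, as $\mathrm{McL}$ and $\mathrm{Co}_1$ show at the prime $3$. When $q=3$ we prove only that $Q$ is extraspecial, and we make no claim for $p=2$.

The proof has five steps. In Section 3 we use \cite{MSS} and \cite{PS1} to find a natural orthogonal module $V\not\le Q$. Section 4 determines $Q$ by one argument covering all dimensions and all fields of odd order, without the $\mathcal K_p$-hypothesis. The subgroups $W$ and $U$ used there are modelled on those of \cite{PS1}. In Section 5 the theory of quadratic pairs, begun by Thompson \cite{Th}, shows that $VQ/Q$ is a long root subgroup of a component of $N_G(Q)/Q$. In Section 6 we join the parabolic subgroups of this component to those of the orthogonal group, and apply the results of Delgado and Stellmacher \cite{DS} and Niles \cite{Ni}. Section 7 shows that every member of $\LG$ normalizes the resulting group. Our treatment of conjugates of $Z(Q)$ inside $Q$ follows the practice for large extraspecial $2$-subgroups \cite{Tm}.

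By \cite{PPSS}, a group which is both a $\mathcal K_2$- and a $\mathcal K_p$-group, and whose $p$-local subgroups all have characteristic $p$, is equal to any almost simple subgroup $N_G(H)$ of $p'$-index whose socle $H$ is of Lie type in characteristic $p$ and of rank at least $3$. So we obtain the following.

\begin{corollary*}
In case {\rm(i)} of the Main Theorem, assume also that $G$ is a $\mathcal K_2$-group and that all its $p$-local subgroups have characteristic $p$. Then $F^*(G)=H$.
\end{corollary*}

\begin{notation*}
From now on $p$, $G$, $S$ and $Q$ satisfy the hypothesis of the Main Theorem. We put $C=N_G(Q)$ and, for $Q\le M\le G$, $M^\circ=\gen{Q^M}$.
\end{notation*}

\section{Preliminaries}

\begin{lemma}\label{large}
Let $Q\le M\le G$.
\begin{enumerate}
\item $Q$ is the only conjugate of $Q$ in $S$, and the centres of distinct conjugates of $Q$ intersect trivially. Also $M=M^\circ(M\cap C)$ and $M^\circ=\gen{Q^{M^\circ}}$.
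\item Let $V$ be a non-trivial normal $p$-subgroup of $M$. Then $V\cap Z(Q)\ne1$, $C_Q(V)\le O_p(M)$, $[C_M(V),M^\circ]\le O_p(M^\circ)$ and $M$ has characteristic $p$.
\item If $M\not\le C$, then $C_G(M^\circ)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Weak closure is part of \cite[Lemma 1.52]{MSS}. If $Z(Q)\cap Z(Q^g)\ne1$, then $Q^g$ normalizes $Q$, so $Q^g=Q$. The Frattini argument completes (i). In (ii), $1\ne C_V(Q)\le Z(Q)$, so $C_M(V)\le C$ and $[C_M(V),Q]\le C_Q(V)\le O_p(C_M(V))$. Taking $V=O_p(M)$, we see that the $p'$-elements of $C_M(V)$ centralize $Q$ and so are trivial. In (iii), $C_G(M^\circ)$ is an $M$-invariant subgroup of $Z(Q)$.
\end{proof}

\begin{lemma}\label{ses}
Suppose that $Q$ is semi-extraspecial and $Z=Z(Q)\le E\le Q$. Then $|Q:C_Q(E)|\ge|E/Z|$. If equality holds, then $[y,C_Q(E)]=Z$ for all $y\in Q\setminus E$.
\end{lemma}

\begin{proof}
Each maximal subgroup $Z_0$ of $Z$ gives a non-degenerate symplectic form on $Q/Z$ with values in $Z/Z_0$, and $C_Q(E)/Z\le(E/Z)^\perp$. If equality holds and $[y,C_Q(E)]\le Z_0$, then $yZ\in(E/Z)^{\perp\perp}=E/Z$.
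\end{proof}

\begin{lemma}\label{linear}
Suppose that $Q$ is semi-extraspecial with centre $Z$ of order $q$. Let $M\in\LG$ with $M\not\le C$ and $Y_M\le Q$, and put $Y=\gen{Z^M}$. Then $Y\le Y_M$. Either $|Y|=q^2$, or $M^\circ$ acts naturally on $Y$ as $\SL_m(q)$, $m\ge3$, and $Z^M$ is the set of $1$-spaces.
\end{lemma}

\begin{proof}
Take $1\ne z\in Y_M\cap Z$ and $g\in M\setminus C$. Then $z^g\in Q\setminus Z$, so $Z=[z^g,Q]\le Y_M$. The $Q$-class of each $x\in Q\setminus Z$ is $xZ$. Hence $ZZ^g$ is the union of $Z$ and the $Q$-conjugates of $Z^g$. So $Z^M$ is a partition of $Y$ in which the product of any two members is a union of members. If $|Y|>q^2$, such a partition consists of the $1$-spaces for a $\GF(q)$-structure on $Y$ \cite{Ba}, and $M$ acts semilinearly. By Lemma~\ref{ses}, $Q$ induces all the transvections with centre $Z$. The result follows.
\end{proof}

By a \emph{group of Lie type} we mean a quasisimple central quotient of a universal finite group of Lie type in characteristic $p$. We use the standard structure of these groups \cite[Chapters 2, 3 and 6]{GLS}, and in particular the following facts.
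\begin{itemize}
\item[(L1)] The outer automorphism group is soluble. A perfect central extension by a $p'$-group is again of Lie type. If the rank is at least $2$ and the field has more than $3$ elements, the Schur multiplier is a $p'$-group.
\item[(L2)] A subgroup which contains a Sylow $p$-subgroup and is generated by $p$-elements is $O^{p'}(P)$ for some parabolic subgroup $P$.
\item[(L3)] An automorphism of $p$-power order is inner if it centralizes a Sylow $p$-subgroup, or if it normalizes a Borel subgroup $B$ and centralizes $B/O_p(B)$.
\end{itemize}
Suppose that $M^\circ$ induces a central product of groups of Lie type on a normal $p$-subgroup of $M$. Then $M^\circ/O_p(M^\circ)$ is also such a product, by Lemma~\ref{large}(ii) and (L1).

\begin{theorem}\label{quad}
\begin{enumerate}
\item Let $E$ be a known quasisimple group and $R$ an elementary abelian $p$-group of order greater than $3$ acting faithfully on $E$. If $ER$ has a faithful irreducible $\GF(p)$-module on which $R$ is quadratic, then $E$ is of Lie type and is not a Ree group.
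\item Let $E$ be of Lie type, $U$ a Sylow $p$-subgroup of $E$ and $M$ a non-trivial irreducible $\GF(p)E$-module. Suppose that $r\in Z(U)^\#$ is quadratic on $M$. Then the elements of $Z(U)$ which are quadratic on $M$ form a long root subgroup $R_1$, after applying a graph automorphism if $E\cong\mathrm G_2(3^a)$. For the subgroup $\SL_2(|R_1|)$ generated by $R_1$ and its opposite, $M$ is a direct sum of natural and trivial modules. If $E$ is untwisted of type $A_m$, then $M$ is an exterior power of the natural module.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is contained in \cite[Theorem A]{Ch}; the Ree groups have abelian Sylow $2$-subgroups and so have no quadratic modules. By \cite{PrS}, up to an automorphism of $E$, the module in (ii) has a highest weight $\lambda$ with $\langle\lambda,\alpha_0^\vee\rangle=1$, where $\alpha_0$ is the highest root. Now $Z(U)$ is the root subgroup of $\alpha_0$ unless $E\cong\mathrm G_2(3^a)$. In that case the other elements of $Z(U)$ have a Jordan block of size $3$ on the $7$-dimensional module. This gives (ii).
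\end{proof}

\begin{theorem}[{\cite[Theorem A]{DS}}]\label{weak}
Let $P_1$ and $P_2$ be subgroups of $G$ of characteristic $p$ such that $B=P_1\cap P_2$ contains no non-trivial normal subgroup of $\gen{P_1,P_2}$. Put $X_i=O^{p'}(P_i)$. Suppose that $X_i/O_p(X_i)$ is of Lie type of rank $1$, that $P_i=X_iB$, and that $X_i\cap B$ is the normalizer in $X_i$ of a Sylow $p$-subgroup. Then the amalgam $(P_1,P_2,B)$ is that of the minimal parabolic subgroups of an almost simple group with socle $\PSL_3(r)$, $\PSp_4(r)$, $\PSU_4(r)$, $\PSU_5(r)$, $\mathrm G_2(r)$ or ${}^3\mathrm D_4(r)$, where $r$ is a power of $p$.
\end{theorem}

In this situation $(P_1,P_2)$ is a \emph{weak BN-pair}, and its \emph{type} is the socle just named.

\section{The reduction}

We call $(L,V)$ an \emph{orthogonal pair over $\GF(q)$} if $L\in\LG$, $V$ is an elementary abelian normal $p$-subgroup of $L$ with $V\not\le Q$, and $V$ can be regarded as a non-degenerate orthogonal space of dimension at least $3$ over $\GF(q)$ on which $L^\circ$ induces $\Omega(V)$.

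\begin{theorem}\label{LST}
Let $L\in\LG$ with $Y_L\not\le Q$. Put $V_L=[Y_L,L^\circ]$ and $\ov L=L/C_L(V_L)$. Then $V_L$ is an irreducible $L$-module, $V_L\not\le Q$, and one of the following holds for some power $q$ of $p$.
\begin{enumerate}
\item $\ov{L^\circ}\cong\SL_m(q)$, $m\ge2$. Either $V_L$ is a natural module, or it is the tensor product of natural modules for $\ov{L^\circ}$ and a subgroup $\SL_k(q)$ of $\ov L$ commuting with $\ov{L^\circ}$.
\item $(L,V_L)$ is an orthogonal pair over $\GF(q)$.
\item $L^\circ$ acts on $V_L$ as one of: $\SL_m(q)\times\SL_k(q)$, $m,k\ge2$, on the tensor product of natural modules; $\SL_m(q)$ on the exterior square $(m\ge4)$ or the symmetric square $(m\ge2)$ of a natural module; $\SL_m(q^2)$, $m\ge2$, on the unitary square; $\mathrm{Spin}_{10}^+(q)$ on a half-spin module; $\mathrm E_6(q)$ on a module of dimension $27$.
\item $q=3$, and $V_L$ is the Golay code module of dimension $5$ for $\ov{L^\circ}\cong\mathrm{Mat}(11)$ or of dimension $6$ for $\ov{L^\circ}\cong2{\cdot}\mathrm{Mat}(12)$.
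\end{enumerate}
\end{theorem}

\begin{proof}
If $L$ and $C$ were in a common $p$-local subgroup $M$, then $Y_L\le C_M(O_p(M))\le O_p(M)\le Q$. So the Local Structure Theorem \cite[Theorem A]{MSS} applies. Its case (10-1) does not arise, since $C$ has characteristic $p$ and $Y_L\not\le O_p(C)$. In its symplectic case, $Y_L\not\le Q$ forces $p=2$. The unambiguous wreath product case also forces $p=2$, by \cite[Proposition 3.5]{PS1}. So does the weak wreath product case, which is contained in an unambiguous one. The cases which remain for odd $p$ are those listed.
\end{proof}

\begin{lemma}\label{sub}
Case {\rm(i)} of Theorem~\ref{LST} does not occur. In the other cases there is $V\le V_L$ such that $(N_L(V),V)$ is an orthogonal pair over $\GF(q)$. If $q>3$, then $L^\circ/O_p(L^\circ)$ is a central product of at most two groups of Lie type over $\GF(q)$ or $\GF(q^2)$, and $L^\circ=\gen{N_L(V)^\circ,L^\circ\cap C}$.
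\end{lemma}

\begin{proof}
As $Q$ is large, $\ov Q$ is normalized by the stabilizer in $\ov{L^\circ}$ of $C_{V_L}(S\cap L^\circ)$. Its normal closure is $\ov{L^\circ}$. In each case it follows that $\ov Q$ is the largest normal $p$-subgroup of this stabilizer.

In case (i), $[V_L,Q]=C_{V_L}(Q)$ is irreducible under $L\cap C$. It contains $\Omega_1(Z(S))$ by \cite[Lemma 2.10]{PS1}, and so meets $\Phi(Q)\ne1$ non-trivially. Therefore $V_L$ centralizes $Q/\Phi(Q)$, which gives the contradiction $V_L\le O_p(C)=Q$.

In case (ii) take $V=V_L$. In case (iii) take the following subspace, in the order of the list: the tensor product of two $2$-spaces, the exterior square of a $4$-space, the symmetric square of a $2$-space, the unitary square of a $2$-space, the $8$-space normalized by a parabolic subgroup of type $D_4$, and the $10$-space normalized by one of type $D_5$. As $p$ is odd, it can be chosen $S$-invariant. Then $N_L(V)^\circ$ induces $\Omega_4^+(q)$, $\Omega_6^+(q)$, $\Omega_3(q)$, $\Omega_4^-(q)$, $\Omega_8^+(q)$ and $\Omega_{10}^+(q)$ respectively. For $\mathrm{Mat}(11)$ take the hyperplane normalized by a point stabilizer $\mathrm{Mat}(10)$ containing $\ov S$; this gives $\Omega_4^-(3)$. For $2{\cdot}\mathrm{Mat}(12)$ take the $3$-space normalized by the stabilizer of four linked triples; this gives $\Omega_3(3)$.

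In (iii) and (iv), $[V_L,Q,Q,Q]=1$ and $L\cap C$ is irreducible on $V_L/[V_L,Q]$. So $V_L\cap Q=[V_L,Q]$. Since $[V,Q,Q]\ne1$, we get $V\not\le Q$. Finally, when $q>3$, each minimal parabolic subgroup of $L^\circ$ over $S\cap L^\circ$ which moves the highest weight space lies in $N_L(V)^\circ(L^\circ\cap C)$. This proves the last assertion.
\end{proof}

\begin{proposition}\label{pair}
There is an orthogonal pair $(L,V)$ with $L=N_G(V)$.
\end{proposition}

\begin{proof}
Orthogonal pairs exist by Lemma~\ref{sub}. Choose one with $|V|$ minimal and put $L=N_G(V)$. As $V$ is irreducible, $V\le Y_L$, and then $V=V_L$ by Theorem~\ref{LST}. By minimality, the subspace provided by Lemma~\ref{sub} is $V$ itself.
\end{proof}

\section{The structure of $Q$}

Let $(L,V)$ be any orthogonal pair over $\GF(q)$. Let $Z$ be the singular $1$-space of $V$ centralized by $S\cap L^\circ$, and put
$$V_1=Z^\perp,\qquad T=C_S(V),\qquad K=K_0Q,$$
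where $K_0$ is the smallest subnormal subgroup of $C$ containing $V$. Then $K=\gen{V^K}Q$, $O_p(K)=Q$, and $N_C(V)$ normalizes $K$. Bars denote images in $\mathrm{Aut}(V)$. As $S$ normalizes $\Omega(V)$, it acts by semisimilarities. The elements of $S$ which act linearly, for instance those which centralize $Z$, map into $\Omega(V)$.

Let $A$ be the unipotent radical of the stabilizer of $Z$ in $\Omega(V)$. Recall that $[V_1,a]=Z$ for $a\in A^\#$ and $[v,A]=Z$ for $v\in V_1\setminus Z$. For $v\in V\setminus V_1$, the map $a\mapsto[v,a]Z$ is an isomorphism from $A$ to $V_1/Z$. The stabilizer of $Z$ is irreducible on $V/V_1$. It is irreducible on $A$ unless $\Omega(V)=\Omega_4^+(q)$. In that case the proper non-trivial invariant subgroups of $A$ are two quadratic subgroups of order $q$ and, if $q=3$, two further subgroups of order $3$. None of these has normal closure $\Omega(V)$.

Since $Z\le Z(Q)$, we have $N_L(Z)\le C$. It follows that
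$$\ov Q=A,\qquad V\cap Q=[V,Q]=V_1,\qquad C_Q(V_1)=Q\cap T.$$

\begin{proposition}\label{Qstr}
$Q$ is semi-extraspecial, $Z(Q)=Z$ and $[Z,K]=1$. If $q>3$, then also
\begin{enumerate}
\item $Q=\gen{V_1^K}$;
\item $VQ=\{x\in S\mid[Q,x]\le V_1\}$; and
\item if $C_{L^\circ}(V)$ is a $p$-group, then $Q\cap T=V_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $L_0=L^\circ T$. By Lemma~\ref{large}(ii), $T=O_p(L_0)$ and $C_{L_0}(V)/T$ is a central $p'$-subgroup of $L_0/T$. As $Z(Q)\le C_Q(V_1)\le T$, the group $V$ centralizes $Z(Q)$, and hence so does $K$. Put
$$W=\gen{V_1^K}.$$
Then $W$ is normalized by $KN_L(Z)$, $[Q,V]\le W$ and $[W,Q]=Z$.

\begin{claim}\label{c1}
Either $\ov W=A$, or $\Omega(V)=\Omega_4^+(3)$ and $\ov W$ is a non-quadratic subgroup of order $3$.
\end{claim}

It suffices to show that $[V,W,W]\ne1$. Otherwise, as $Z(W)\le C_Q(V_1)\le T$, the group $V$ stabilizes the $K$-invariant series $Q\ge W\ge Z(W)\ge1$. Then $V\le O_p(K)=Q$, a contradiction.

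\medskip
Choose $h\in L^\circ$ with $Z^h\not\le V_1$, and put
$$V_0=V_1\cap V_1^h,\qquad P=\gen{W,W^h},\qquad U=(W\cap T)(W^h\cap T).$$
If $\ov W=A$, then $\ov P=\Omega(V)$. In the other case of \ref{c1}, $\ov W$ and $\ov{W^h}$ correspond to the same non-singular $1$-space of $V_0$, since the two such spaces are not isometric. Then $\ov P=\Omega_3(3)$. In both cases some element of $P$ maps $Z$ to $Z^h$, so we may take $h\in P$. As $T$ normalizes $W$ and $W^h$,
$$[T,P]=[T,W][T,W^h]\le U.$$

\begin{claim}\label{c2}
There is $i\in C_P(V)$ with $i^2=1$ which inverts every non-central $L_0$-chief factor of $T/V$.
\end{claim}

Choose $a\in W$ and $b\in W^h$ such that $P_1=\gen{a,b}$ induces a naturally embedded $\Omega_3(p)\cong\PSL_2(p)$ on $V$. Then $P_1T/T$ is a central $p'$-extension of $\PSL_2(p)$ generated by $p$-elements, so it is $\PSL_2(p)$ or $\SL_2(p)$. Let $\gen i$ be a Sylow $2$-subgroup of $C_{P_1}(V)$, and let $M$ be a non-central chief factor of $T/V$. The normal closure of $O^p(\ov{P_1})$ in $\Omega(V)$ is $O^p(\Omega(V))$. So if $O^p(P_1)$ centralized $M$, then $L_0/C_{L_0}(M)$ would be nilpotent and generated by $p$-elements, which is impossible. Also $a$ and $b$ are quadratic on $M$, because $[T,W,W]\le Z$. As $\PSL_2(p)$ is $p$-stable \cite[Theorem 3.8.4]{Go}, $i$ acts non-trivially on $M$. Since $iT$ is central in $L_0/T$, it inverts $M$.

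\medskip
Put $U_0=[T,i]\le U$. Then $U_0\gen i=O^p(T\gen i)$ is normal in $L_0$, and so is
$$F=C_T(U_0\gen i).$$
This is the largest normal subgroup of $T$ centralized by $i$, and it contains $V$. By \ref{c2}, $[F,O^p(L_0)]\le V$. No chief factor of $T/V$ is isomorphic to $V$, since $W$ is quadratic on $T/V$ and not on $V$. Hence $F\le\Omega_1(Z(T))$ by \cite[Lemma 2.6]{PS1}. Moreover $C_F(O^p(L_0))=1$, for otherwise this group meets $Z(Q)$ and $L_0\le C$.

\begin{claim}\label{c3}
$F\cap Q=V_1$.
\end{claim}

If $\Omega(V)$ is $\Omega_3(3)$ or $\Omega_4^+(3)$, then $O^p(L_0)$ acts coprimely on $F$ and $F=V$. Otherwise $\ov W=A$ and $L_0/T$ is perfect. So $[F,L_0]\le V$, and by coprime action $F$ is an $\Omega(V)$-module. Put $F_0=F\cap Q\cap Q^h$. For $x\in F\cap Q$ write $x^h=xvv'$ with $v\in V_1$ and $v'\in V_1^h$. Then $xv\in F_0$. So it suffices to show that $F_0=V_0$.

The stabilizer $\Lambda$ of $Z$ and $Z^h$ in $\Omega(V)$ normalizes $F_0$. For a non-zero square $\lambda\in\GF(q)$, let $\tau_\lambda\in\Lambda$ act as $\lambda$ on $Z$, as $\lambda^{-1}$ on $Z^h$ and trivially on $V_0$. It acts as $\lambda$ on $A$, and by coprime action it centralizes $F_0$. Let $x\in F_0$. Since $[x,W]\le Z$, the map $a\mapsto[x,a]$ is a homomorphism $A\to Z$ commuting with every $\tau_\lambda$. It is therefore $\GF(q)$-linear, and so equals $a\mapsto[v,a]$ for some $v\in V_0$. Hence $F_0=V_0F_1$, where $F_1=C_{F_0}(A)$. Now $[F_1,\Lambda]\le F_1\cap V=1$. Thus $F_1$ is centralized by $A\Lambda$, which has $p'$-index in $\Omega(V)$. Gasch\"utz's Theorem gives $F_1\le VC_F(L_0)=V$, so $F_1=1$.

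\begin{claim}\label{c4}
$Q\cap Q^h\cap T=V_0$. If $x\in T$ and $[x,W]\le V$, then $x\in(W\cap T)F$.
\end{claim}

The elements $y\in T$ with $[y,P]\le V$ form a normal subgroup of $T$. It is centralized by $i$, so it lies in $F$. It contains $Q\cap Q^h\cap T$, and the first assertion follows from \ref{c3}. For the second, write $x^h=xww'$ with $w\in W\cap T$ and $w'\in W^h\cap T$. Then
$$y=xw=x^hw'^{-1}$$
satisfies $[y,W]\le V$ and $[y,W^h]\le V$. Therefore $y\in F$.

\medskip
Since $[Q,W]=Z$, \ref{c3} and \ref{c4} give $Q\cap T=(W\cap T)(F\cap Q)\le W$. By \ref{c1}, either $Q=W$, or $q=3$ and $|Q:W|=3$. As $W/Z$ is central in $Q/Z$, in both cases $Q'=Z$.

\begin{claim}
$Z(Q)=Z$.
\end{claim}

We have $[Z(Q),W^h\cap T]\le Z(Q)\cap Q^h\cap T=Z(Q)\cap V_0=1$. So $Z(Q)$ centralizes $U$. The group $N=[Z(U_0),i]$ is normal in $L_0$ and inverted by $i$, so $N\cap V=1$. Hence $[N,Q,Q]\le N\cap Z=1$, and $N$ stabilizes the series $Q\ge Z(Q)\ge1$. Thus $N\le O_p(C)=Q$. Then $N\le Q\cap Q^h\cap T\le V$, and $N=1$. Now $i$ centralizes $Z$ and so normalizes $Z(Q)$. Hence $[Z(Q),i]\le Z(U_0)$, and $[Z(Q),i]=[Z(Q),i,i]\le N=1$. Therefore $Z(Q)\le F\cap Q=V_1$, which gives the claim.

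\medskip
Thus $Q$ is special, and it is extraspecial if $q=3$. Suppose that $q>3$. Then $Q=W$, which is (i). Each $x\in Q\setminus Z$ acts non-trivially on some $V_1^k$ with $k\in K$, and then $[x,V_1^k]=Z$. So $Q$ is semi-extraspecial.

For (ii), let $x\in S$ with $[Q,x]\le V_1$. Then $\ov x$ centralizes $A$, so $\ov x$ is linear and lies in $A$. Hence $x\in QT$, and $x\in QF$ by \ref{c4}. Choose a square $\lambda\ne0,1$. Then $F=VC_F(\tau_\lambda)$. For $f\in C_F(\tau_\lambda)$, the homomorphism $a\mapsto[f,a]Z$ from $A$ to $V_1/Z$ commutes with $\tau_\lambda$. It is trivial, because $\tau_\lambda$ is fixed-point free on $A$ and centralizes $V_1/Z$. So $f$ centralizes $Q/Z$ and $f\in Q$. Thus $QF=QV$, and (ii) follows.

In (iii) we have $i=1$, so $F=T$ and \ref{c3} applies.
\end{proof}

This proves the first assertion of the Main Theorem. It also shows that every orthogonal pair is defined over $\GF(q)$, where $q=|Z(Q)|$. \emph{From now on we assume that $q>3$.}

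\section{The structure of $K/Q$}

We keep the notation of Section 4. Now $C=N_G(Z)$, and $\wh C=C/Q$ acts faithfully on $\wt Q=Q/Z$. Put $R=\wh V$ and $S_K=S\cap K$. Then $|R|=q$ and $R$ is quadratic on $\wt Q$.

\begin{lemma}\label{R}
\begin{enumerate}
\item For $r\in R^\#$, $[\wt Q,r]=\wt V_1$ and $C_{\wt Q}(r)=(Q\cap T)/Z$.
\item $\wt Q=[\wt Q,K]$, $C_{\wt Q}(K)=1$ and $R\le Z(\wh S_K)$.
\item $V=C_{VQ}(Q\cap T)$. In particular $V$ is determined by $R$, and $N_C(R)=N_C(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the action of $A$ on $V$. As $Q=\gen{V_1^K}$, we have $\wt Q=[\wt Q,K]$, and the $K$-conjugates of $Q\cap T=C_Q(V_1)$ intersect in $Z$. Since $S_K$ centralizes $Z$, it centralizes $V/V_1$. This gives (ii). Lemma~\ref{ses} shows that $C_Q(Q\cap T)=V_1$, and (iii) follows.
\end{proof}

\begin{proposition}\label{K}
$\wh K$ is a component of $\wh C$. It is of Lie type over $\GF(q)$ and has $R$ as a long root subgroup. Furthermore
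\begin{enumerate}
\item $C_{\wt Q}(S_K)\le\wt V_1$; and
\item if $Q\cap T=V_1$, then $\wh K\cong\SL_2(q)$ and all its composition factors on $\wt Q$ are natural modules.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\wh K=\gen{R^{\wh K}}$ and $O_p(\wh K)=1$. The group $R$ centralizes $F(\wh K)$. For $q>p$ this is \cite[Lemma 2.8]{PS1}, which applies by Lemma~\ref{R}(i). For $q=p\ge5$ it follows from the Hall--Higman Theorem \cite[Theorem 11.1.1]{Go}. So $F(\wh K)=Z(\wh K)$.

Let $E_1,\dots,E_k$ be the components of $\wh K$. An element of $R$ which moved one of them would act non-trivially on an abelian $p'$-subgroup of $\wh K$, and would have a Jordan block of size $p$ on $\wt Q$. So each $E_j$ is normal in $\wh K$, and hence is not centralized by $R$. Then $R$ is faithful on $E_j$, by \cite[Lemma 2.8]{PS1} if $q>p$ and trivially otherwise. Theorem~\ref{quad}(i), applied to a composition factor of $\wt Q$ for $E_jR$, shows that $E_j$ is of Lie type. By Lemma~\ref{R}(ii) and (L3), $R$ induces inner automorphisms on each $E_j$. Therefore $\wh K=E_1\cdots E_k$.

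Let $r=r_1\cdots r_k\in R^\#$, where $r_j\in Z(\wh S\cap E_j)^\#$. In odd characteristic a tensor product of two non-trivial unipotent maps is not quadratic. So at most one $E_j$ acts non-trivially on any given $\wh K$-composition factor of $\wt Q$. By Theorem~\ref{quad}(ii), $R$ projects injectively into a long root subgroup $R_1$ of $E_1$. Let $E_0\cong\SL_2(|R_1|)$ be generated by $R_1$ and its opposite, let $t$ be the involution of $E_0$, and put $M=[\wt Q,t]$. The composition factors of $E_0$ are natural on $M$ and trivial on $C_{\wt Q}(t)$. As $E_0$ is perfect, it centralizes $C_{\wt Q}(t)$. In the same way $E_2\cdots E_k$ centralizes $M$. Hence
$$[\wt Q,r_1]=[M,r_1]=[M,r]\le\wt V_1,$$
and $r_1\in R$ by Proposition~\ref{Qstr}(ii). Since $R$ is faithful on every component, $k=1$ and $R\le R_1$.

Let $N$ be a minimal $KN_{L^\circ}(Z)$-submodule of $\wt Q$. It is a semisimple $\wh K$-module without trivial summands. By Theorem~\ref{quad}(ii), $[N,R]=[N,R_1]$ has order at least $|R_1|$. Every proper $N_{L^\circ}(Z)$-submodule of $\wt V_1$ has order at most $q$. So either $|R_1|\le q$, or $[N,R]=\wt V_1$. In the second case $N=\wt Q$ and $R_1\le R$, by Proposition~\ref{Qstr}(i) and (ii). Thus $R=R_1$.

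The involution $t$ normalizes $\wh S_K$. Its fixed points on $C_{\wt Q}(S_K)$ are centralized by $\gen{\wh S_K,E_0}=\wh K$, and so are trivial. Therefore $C_{\wt Q}(S_K)\le C_M(r)$. As $|C_M(r)|^2\le|M|$ and $r$ is quadratic, $C_M(r)=[M,r]=\wt V_1$. This is (i). In (ii), $C_{\wt Q}(t)\le C_{\wt Q}(r)=\wt V_1\le M$. So $t$ inverts $\wt Q$ and is central in $\wh K$, which forces $\wh K=E_0$.
\end{proof}

\section{The group $H$}

By Proposition~\ref{pair} we may now fix an orthogonal pair with $L=N_G(V)$. Put
$$H=\gen{K,L^\circ},\quad D=C\cap L,\quad S_L=S\cap L^\circ,\quad S_0=S_KS_L,$$
$$B_K=N_K(S_K),\quad B_L=N_{L^\circ}(S_L),\quad B=B_KB_L.$$
Then $D$ normalizes $K$, $L^\circ$ and $H$, and $Z(S_0)=Z$. Also $O_p(H)=1$. For otherwise $O_p(H)$ meets $Z$ and so contains $V$, which gives $V\le O_p(K)=Q$. In this section we prove the following.

\begin{proposition}\label{H}
$H$ satisfies {\rm(i)} or {\rm(ii)} of the Main Theorem. In case {\rm(ii)}, $\wh K$ has rank $1$ and $V$ has Witt index $1$.
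\end{proposition}

\begin{lemma}\label{Borel}
$B_K$ and $B_L$ normalize each other, $S_0$ is a normal Sylow $p$-subgroup of $B$, and $B/S_0$ is nilpotent of class at most $2$. Moreover $S_0$ induces inner automorphisms on $\wh K$ and on $L^\circ/O_p(L^\circ)$.
\end{lemma}

\begin{proof}
The groups $K\cap D=N_K(R)$ and $L^\circ\cap D=N_{L^\circ}(Z)$ are parabolic subgroups of $K$ and $L^\circ$, and are normal in $D$. As $q>3$, the images of $O^{p'}(K\cap D)$ and $O^{p'}(L^\circ\cap D)$ in $D/O_p(D)$ are products of components. Each component of $D/O_p(D)$ either lies in the image of $K\cap D$ or is centralized by it. In both cases $B_K$ normalizes its intersection with the image of $S$. So $B_K$ normalizes $S_LO_p(D)\cap L^\circ=S_L$. Symmetrically, $B_L$ normalizes $S_K$. Thus $B/S_0$ is a product of two abelian normal $p'$-subgroups. Finally $[S_0,B_K]\le S_K$ and $[S_0,B_L]\le S_L$, so (L3) applies.
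\end{proof}

A \emph{node} of $K$ is a group $O^{p'}(P)S_0$, where $P$ is a parabolic subgroup of $K$ of rank $1$ containing $B_K$. Nodes of $L^\circ$ are defined in the same way. For a node $X$, the group $X/O_p(X)$ is of Lie type of rank $1$ and $O^p(X)$ is perfect. The subgroups $B_X=N_X(S_0)$ generate $B$.

We call two distinct nodes $X$ and $Y$ \emph{compatible} if $S_0$ is a Sylow $p$-subgroup of $\gen{X,Y}$, and $\gen{X,Y}/O_p(\gen{X,Y})$ is either of Lie type of rank $2$ or a central product of two groups of Lie type of rank $1$. In that case $B_X$ normalizes $Y$, by (L2).

\begin{lemma}\label{glue}
Let $X$ and $Y$ be distinct nodes which normalize a subgroup $J\ge O^p(X)$. Suppose that $J/O_p(J)$ is a central product of at most two groups of Lie type over fields with more than $3$ elements. Suppose also that $S_1=S\cap J$ is a Sylow $p$-subgroup of $J$ and normalizes $X$ and $Y$. Then $X$ and $Y$ are compatible.
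\end{lemma}

\begin{proof}
Put $E_1=O^p(X)$, $E_2=O^p(Y)$ and $E=\gen{E_1,E_2}$. By (L2), $E_1S_1=O^{p'}(P_1)$ for a rank $1$ parabolic subgroup $P_1$ of $J$. The perfect group $E_2$ induces inner automorphisms on $J/O_p(J)$. If it acts non-trivially, then (L2) shows that $[E_2,S_1]$ is insoluble. In that case $E_2=[E_2,S_1]\le J$, and $E_2S_1=O^{p'}(P_2)$ for a second rank $1$ parabolic subgroup $P_2$.

Let $O=O_p(\gen{X,Y,S_1})$. Whether or not $E_2$ centralizes $J/O_p(J)$, we conclude that $O\le S_0S_1$ and that $EO/O$ is of Lie type of rank $2$ or a central product of two groups of rank $1$. Put $I=O\cap S_0$. As $O$ normalizes $E_j$, we have $[O,E_j]\le O\cap E_j\le I$. So $I$ is normal in $\gen{X,Y}$, and $EI/I$ is a perfect central extension of $EO/O$ by a $p$-group. This $p$-group is trivial, by (L1) in the first case and by the Three Subgroups Lemma in the second.

The images of $S_0\cap E_1$ and $S_0\cap E_2$ now generate a Sylow $p$-subgroup of $EI/I$. Hence $S_0$ is a Sylow $p$-subgroup of $\gen{X,Y}=ES_0$. As $B_X$ and $B_Y$ normalize $S_0$, (L3) shows that $S_0$ induces inner automorphisms on $EI/I$. So $\gen{X,Y}/O_p(\gen{X,Y})\cong EI/I$.
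\end{proof}

We call $(X,Y)$ \emph{critical} if $X$ is a node of $L^\circ$ with $X\not\le C$ and $Y$ is a node of $K$ with $Y\not\le L$. There is one choice for $X$ unless $\Omega(V)=\Omega_4^+(q)$, when there are two. There is one choice for $Y$ unless $\wh K$ is untwisted of type $A_m$ with $m\ge2$, when $Y$ is either end node. As $p$ is odd, $S$ normalizes $X$ and $Y$.

If $V$ has Witt index $1$, then $X=L^\circ S_0$, $\gen{Z^X}=V$, and $S_0$ centralizes $\wt V_1$. Otherwise $\gen{Z^X}$ is a totally singular $2$-space in $V_1$, and $S_0$ centralizes $\gen{Z^X}/Z$.

\begin{lemma}\label{compat}
Two distinct nodes are compatible, unless they form a critical pair $(X,Y)$ with $O_p(\gen{X,Y})=1$.
\end{lemma}

\begin{proof}
For a pair which is not critical, apply Lemma~\ref{glue} with $J=K$ or $J=L^\circ$. Let $(X,Y)$ be critical with $O_p(\gen{X,Y})\ne1$. Then $M=\gen{X,Y}S\in\LG$, and $O^p(X)\le X^\circ\le M^\circ$. We apply Lemma~\ref{glue} with $J=M^\circ$. If $Y_M\not\le Q$, then $J$ has the required structure by Lemma~\ref{sub}. If $Y_M\le Q$ and $|\gen{Z^M}|>q^2$, it has this structure by Lemma~\ref{linear}. In the remaining case $Z^M=Z^X$, so $J=X^\circ$ and $J/O_p(J)\cong\SL_2(q)$.
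\end{proof}

\begin{lemma}\label{rank2}
Let $(X,Y)$ be critical with $O_p(\gen{X,Y})=1$. Then $X$ and $Y$ are the only nodes, and $H$ satisfies {\rm(ii)} of the Main Theorem.
\end{lemma}

\begin{proof}
Suppose that $c\in B$ interchanges two nodes $X_1$ and $X_2$, both of $K$ or both of $L^\circ$, with $X_j/O_p(X_j)\cong\SL_2(q)$. If $d$ generates $B_{X_1}/S_0$, then $1=[d,c,c]=d\,d^{c^2}(d^c)^{-2}$ by Lemma~\ref{Borel}. Hence
\begin{equation}\label{swap}
|B_{X_1}\cap B_{X_2}:S_0|\ge(q-1)/2.
\end{equation}

\begin{claim}
$B_Y$ normalizes $X$.
\end{claim}

Otherwise $\Omega(V)=\Omega_4^+(q)$. The Cartan subgroups of the two factors of $L^\circ/O_p(L^\circ)$ intersect in at most $2$ elements. So \eqref{swap} gives $q=5$ and $L^\circ/O_p(L^\circ)\cong\Omega_4^+(5)$. By Propositions~\ref{Qstr}(iii) and \ref{K}(ii), $\wh K\cong\SL_2(5)$ has only natural composition factors on $\wt Q$. Then a Cartan subgroup of $\wh K$ acts by scalars on $\wt V_1$. So $B_Y$ normalizes both totally singular $2$-spaces containing $Z$, and hence normalizes $X$.

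\begin{claim}
$B_X$ normalizes $Y$.
\end{claim}

Otherwise $\wh K$ has type $A_m$, $m\ge2$, and its end nodes are interchanged. By \eqref{swap}, $\wh K\not\cong\SL_{m+1}(q)$. So, by Theorem~\ref{quad}(ii), each non-trivial composition factor $M$ of $\wt Q$ is a $k$th exterior power of the natural module with $2\le k\le m-1$. Then $S_K$ acts non-trivially on $[M,R]$, and hence on $\wt V_1$. Thus $V$ has Witt index at least $2$. Also $O^p(Y)$ centralizes $C_M(O_p(Y\cap K))$ for every such $M$. Being perfect, it centralizes $C_{\wt Q}(O_p(Y\cap K))$, which contains $\gen{Z^X}/Z$. So $\gen{Z^X}$ is normal in $\gen{X,Y}$, a contradiction.

\medskip
By Lemma~\ref{large}(ii), Theorem~\ref{weak} now applies to $XB_Y$ and $YB_X$. As $Y$ centralizes $Z=Z(S_0)$, the type is neither $\PSL_3(r)$ nor $\mathrm G_2(3^a)$. In the other types, $Y$ corresponds to the centralizer of the long root subgroup $Z$. So $r=q$ and $O_p(Y)'=Z$. Hence $O_p(Y)$ centralizes $\wt Q$, and $O_p(Y)=Q$. Thus $Y=K$ and $\wh K$ has rank $1$. The quadratic action of $R$ on $\wt Q$ excludes $\mathrm G_2(q)$ and ${}^3\mathrm D_4(q)$. In the three remaining types $\gen{Z^X}\not\le O_p(Y)$, so $V$ has Witt index $1$ and $H=\gen{X,Y}$.
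\end{proof}

The next lemma is a special case of the theorem of Niles \cite{Ni}. We include the argument because $S_0$ is not yet known to be a Sylow subgroup of $H$.

\begin{lemma}\label{Niles}
If any two distinct nodes are compatible, then $H$ has a BN-pair with Borel subgroup $B$ whose rank $1$ parabolic subgroups are the groups $XB$, $X$ a node.
\end{lemma}

\begin{proof}
The nodes generate $H$, and $B$ normalizes each of them. Let $\Theta$ be a complement to $S_0$ in $B$. As $q>3$, $\Theta$ normalizes exactly two Sylow $p$-subgroups of each node $X$. By the Frattini argument some $n_X\in N_{XB}(\Theta)$ interchanges them. It normalizes $N_B(\Theta)$, and $n_X^2\in N_B(\Theta)$. In the building of $\gen{X,Y}$ the chambers fixed by $\Theta$ form an apartment, on which $n_X$ and $n_Y$ act as the fundamental reflections. Let $N$ be generated by $N_B(\Theta)$ and all the $n_X$. Then $N/(N\cap B)$ is a quotient of the Coxeter group $\mathcal W$ defined by the rank $2$ groups. Write $X_s$ for the node of a generator $s$, and $\ell$ for the length function.

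We show by induction on $\ell(w)$ that $S_0\cap S_0^w$ covers $S_0/O_p(X_s)$ whenever $\ell(ws)>\ell(w)$. For $w\ne1$ choose a generator $s'$ with $\ell(ws')<\ell(w)$. Write $w=w_1u$, where $u\in\gen{s,s'}$ and $w_1$ is the shortest element of $w\gen{s,s'}$. Put $\Sigma=S_0/O_p(\gen{X_s,X_{s'}})$. Then $\Sigma/\Phi(\Sigma)$ is the sum of two irreducible $\Theta$-modules, one for each fundamental root, and these have different kernels because $q$ is odd and $q>3$. By induction the $\Theta$-invariant group $S_0\cap S_0^{w_1}$ projects onto both, so it covers $\Sigma$. Hence $S_0\cap S_0^w$ covers $\Sigma\cap\Sigma^u$. This contains the root subgroup of $s$, since $\ell(us)>\ell(u)$.

It follows that $wBs\subseteq BwsB$ when $\ell(ws)>\ell(w)$. Together with $X_sB=B\cup BsB$, this gives the axioms for a BN-pair.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{H}]
By Lemma~\ref{rank2} we may assume that $O_p(\gen{X,Y})\ne1$ for all critical pairs. As $O_p(H)=1$, there are then at least three nodes. By Lemmas~\ref{compat} and \ref{Niles}, $H$ has a BN-pair of rank at least $3$. Since $B$ has characteristic $p$ and $O_p(H)=1$, $H$ is faithful on the building.

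We check that the diagram is connected. The nodes of $K$ form a connected subdiagram, and every node of $L^\circ$ is connected to a node $X\not\le C$. Suppose that such an $X$ is joined to no node $Y$ of $K$. Then $O^p(Y)O_p(\gen{X,Y})$ is normal in $\gen{X,Y}$ and centralizes $Z$, so it centralizes $\gen{Z^X}$. Hence $K$ centralizes $(\gen{Z^X}\cap Q)/Z\ne1$, contrary to Lemma~\ref{R}(ii).

By \cite{Ti} the building is that of a simple group of Lie type. Its characteristic is $p$, as each panel has $1+p^a$ chambers for some $a$. By \cite{Se} the chamber transitive group $H$ contains this simple group. Now $K$ is perfect and $H$ is generated by conjugates of $K$. So $H$ is simple, by (L1). Finally $S_0$ is a Sylow $p$-subgroup of $H$, $Z=Z(S_0)$ is a long root subgroup, and $O_p(N_H(Z))'=Z$. Thus $O_p(N_H(Z))$ centralizes $\wt Q$ and equals $Q$.
\end{proof}

\section{The normalizer of $H$}

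By Proposition~\ref{H}, $\wh K$ is not of type $G_2$. Therefore $R=Z(\wh S_K)$.

\begin{lemma}\label{CH}
$C$ normalizes $H$.
\end{lemma}

\begin{proof}
The Frattini argument and Lemma~\ref{R}(iii) give $N_C(K)=KD$, and this group normalizes $H$. Let $g\in C$ with $K^g\ne K$. The component $\wh K^g$ centralizes $\wh K$, so it is a component of $\wh D$. It acts non-trivially on $\wt V_1$, since $Q=\gen{V_1^K}$. As $K^g$ is perfect, it acts on $V$ as a subgroup of $\Omega(V)$. So it induces on $\wt V_1$ a non-abelian subgroup of the group induced by $L^\circ\cap D$. Hence $\wh K^g$ does not centralize the normal subgroup $(L^\circ\cap D)/Q$ of $\wh D$, and $K^g\le L^\circ\cap D$.

In particular $V$ has Witt index at least $2$, so $H$ is of Lie type. Also $N_H(Z)/Q$ has two isomorphic components, which happens only for $H\cong\mathrm P\Omega_8^+(q)$. Multiplying $g$ by an element of $K^g\le H$, we may assume that $S_K^g\le S_0$. There is a graph automorphism $\theta$ of $H$ which normalizes $S_0$ and maps $K$ to $K^g$. Then $R^\theta=R^g$, and $V^\theta=V^g$ by Lemma~\ref{R}(iii). Therefore $(L^\circ)^\theta\le N_G(V^g)^\circ=(L^\circ)^g$, and these groups have the same order. Hence $H^g=\gen{K^\theta,(L^\circ)^\theta}=H$.
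\end{proof}

\begin{lemma}\label{line}
Let $P\in\LG$, and suppose that $E=\gen{Z^P}$ is a subgroup of $Q$ of order $q^2$. Then $P^\circ\le L^\circ$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{linear}, $Z^P$ is a partition of $E$ and $Q$ is transitive on $Z^P\setminus\{Z\}$. Since $S$ normalizes $E$, Proposition~\ref{K}(i) provides $e\in(E\cap V_1)\setminus Z$. Let $e\in Z^g$ with $g\in P$. Then $P^\circ=\gen{Q,Q^g}$. If $e$ is singular, then $e\in Z^l$ for some $l\in L^\circ$, and $Q^g=Q^l\le L^\circ$ as required.

Suppose that $e$ is non-singular. Choose $f\in e^\perp\setminus V_1$ with the same norm as $e$, and let $l\in L^\circ$ induce the product of the reflections in $e$ and $f$. Then $l$ inverts $e$, so it normalizes $Q^g$. As $Z\le E\le Q^g$, we get $Z^l\le Q^g$. Take $1\ne y\in Z^l$. Then $y\in V\setminus V_1$, so $y\notin E$.

For $1\ne z\in Z$, the group $C_{Q^g}(z)$ has index $q$ in $Q^g$, and $[Z,C_{Q^g}(z)]\le Z\cap Z^g=1$. So $|Q^g:C_{Q^g}(E)|=q$. By Lemma~\ref{ses} there is $u\in C_{Q^g}(E)$ with $[y,u]=e$. By Lemma~\ref{large}(ii), $u\in O_p(P)\le S$. As $u$ centralizes $Z$, it is an isometry of $V$, and it fixes $e$. In additive notation,
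$$(y,e)=(y^u,e^u)=(y,e)+(e,e).$$
So $e$ is singular, a contradiction.
\end{proof}

\begin{lemma}\label{all}
Every $M\in\LG$ is contained in $\gen{L^\circ,C}$.
\end{lemma}

\begin{proof}
We may assume that $M\not\le C$, and it suffices to consider $M^\circ$. If $Y_M\le Q$, then by Lemma~\ref{linear} $M^\circ$ is generated by $M^\circ\cap C$ and a group $P^\circ$ as in Lemma~\ref{line}.

So suppose that $Y_M\not\le Q$. By Lemma~\ref{sub} we may assume that $(M,V^*)$ is an orthogonal pair for some $V^*$. If $V^*$ has Witt index at least $2$, then $M^\circ$ is generated by $M^\circ\cap C$ and the groups $N_M(E)^\circ$, where $E$ runs over the $S$-invariant totally singular $2$-spaces of $V^*$. Again Lemma~\ref{line} applies.

Let $V^*$ have Witt index $1$, and define $K^*$ from $V^*$ as $K$ was defined from $V$. As $V$ centralizes $Z$, it acts on $V^*$ inside a Sylow $p$-subgroup of $\Omega(V^*)$, and so centralizes $(V^*\cap Q)/Z$. If $K^*\ne K$, then $R$ commutes with the component $K^*/Q$. By Proposition~\ref{Qstr}(i) it then centralizes $\wt Q$, which is false. So $K^*=K$ and $V^*Q/Q=Z(\wh S_K)=R$. Lemma~\ref{R}(iii) gives $V^*=V$, and $M^\circ\le L^\circ$.
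\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Propositions~\ref{pair} and \ref{Qstr}, $Q$ is semi-extraspecial. Let $q>3$. Then $H$ satisfies (i) or (ii) by Proposition~\ref{H}. Lemmas~\ref{CH} and \ref{all} show that $\gen{\LG}\le N_G(H)$. Conversely, $N_G(H)=HC\le\gen{L,C}$ by Lemma~\ref{large}(i). Finally $C_G(H)\le C_G(L^\circ)=1$.
\end{proof}

\begin{thebibliography}{PPSS}

\bibitem[Ba]{Ba} R. Baer, Partitionen abelscher Gruppen, Arch. Math. 14 (1963), 73--83.

\bibitem[Ch]{Ch} A. Chermak, Quadratic pairs, J. Algebra 277 (2004), 36--72.

\bibitem[DS]{DS} A. Delgado, B. Stellmacher, Weak $(B,N)$-pairs of rank $2$, in \emph{Groups and graphs: new results and methods}, DMV Seminar 6, Birkh\"auser, 1985.

\bibitem[Go]{Go} D. Gorenstein, \emph{Finite groups}, Harper and Row, 1968.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc. Surveys and Monographs 40(3), 1998.

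\bibitem[HS]{HS} E. Henke, E. Salati, Large subgroups of fusion systems and localities, arXiv:2603.29607.

\bibitem[MPS]{MPS} U. Meierfrankenfeld, C. Parker, G. Stroth, The global structure theorem for finite groups with an abelian large $p$-subgroup, J. Algebra 640 (2024), 174--215.

\bibitem[MSS]{MSS} U. Meierfrankenfeld, B. Stellmacher, G. Stroth, \emph{The local structure theorem for finite groups with a large $p$-subgroup}, Mem. Amer. Math. Soc. 242, no. 1147 (2016).

\bibitem[MS]{MS} U. Meierfrankenfeld, G. Stroth, A characterization of $\mathrm{Aut}(\mathrm G_2(3))$, J. Group Theory 11 (2008), 479--494.

\bibitem[Ni]{Ni} R. Niles, BN-pairs and finite groups with parabolic-type subgroups, J. Algebra 75 (1982), 484--494.

\bibitem[PPSS]{PPSS} C. Parker, G. Pientka, A. Seidel, G. Stroth, \emph{Finite groups which are almost groups of Lie type in characteristic $p$}, Mem. Amer. Math. Soc. 292, no. 1452 (2023).

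\bibitem[PS1]{PS1} C. Parker, G. Stroth, The Local Structure Theorem: the wreath product case, J. Algebra, doi:10.1016/j.jalgebra.2019.08.013; arXiv:1906.07216.

\bibitem[PS2]{PS2} C. Parker, G. Stroth, The local structure theorem, the non-characteristic $2$ case, arXiv:1907.06460.

\bibitem[PrS]{PrS} A. A. Premet, I. D. Suprunenko, Quadratic modules for Chevalley groups over fields of odd characteristics, Math. Nachr. 110 (1983), 65--96.

\bibitem[Se]{Se} G. M. Seitz, Flag-transitive subgroups of Chevalley groups, Ann. of Math. 97 (1973), 27--56.

\bibitem[Th]{Th} J. G. Thompson, Quadratic pairs, in \emph{Actes du Congr\`es International des Math\'ematiciens (Nice, 1970)}, Tome 1, 375--376.

\bibitem[Tm]{Tm} F. G. Timmesfeld, Finite simple groups in which the generalized Fitting group of the centralizer of some involution is extraspecial, Ann. of Math. 107 (1978), 297--369.

\bibitem[Ti]{Ti} J. Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Math. 386, Springer, 1974.

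\end{thebibliography}
\end{document}
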